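\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eall}{\mathcal{E}_{\mathrm{all}}}
\newcommand{\Eorth}{\mathcal{E}_{\perp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Loss}{\widetilde{\mathcal{L}}_n}
\newcommand{\eps}{\varepsilon_n}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE\bf Projected gradient descent for low-rank estimation:\\[4pt]
A short proof of geometric convergence}

\vspace{.25in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Low-rank matrices are often estimated by running projected gradient descent on a factor. Chen and Wainwright proved that, under local descent, Lipschitz and smoothness conditions, this method converges geometrically up to a statistical tolerance, even if the loss is concave and its gradient is nonzero at the target. Their proof tracks the true factor nearest to the iterate by means of matrix perturbation theory. We give a short, self-contained proof in which this factor need not be tracked: the error caused by its movement is cancelled by the decrease in distance that the same movement produces. The argument also gives a stronger theorem. The Lipschitz condition is dropped, the sixth power of the condition number disappears from the step size and the rate, and all constants are explicit.
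\end{abstract}

\section{Introduction}

In matrix completion, sparse principal component analysis (PCA) and many related problems, the object to be estimated is a positive semidefinite matrix $M^*$ of small rank. Following Burer and Monteiro~\cite{BM}, one can write the unknown as $FF^\top$ and apply a first-order method to the thin matrix $F$, with prior information imposed through a convex constraint. The iterations are cheap, but the problem is nonconvex. Moreover, its solutions are not isolated, since a factor can be rotated without changing the product.

Chen and Wainwright~\cite{CW} developed a general theory for this method. Their main result~\cite[Theorem 2]{CW} gives geometric convergence from any feasible point whose distance to the true factors is a fixed fraction, arbitrarily close to one, of the smallest singular value of those factors. It assumes neither local convexity nor a small gradient at the target. The proof rests on three preliminary results. First, the true factor nearest to a given point is shown to be unique, and is expressed through a matrix square root. Second, a perturbation bound for square roots is used to show that this factor moves by at most a multiple of $\kappa^3$ times the length of a step, where $\kappa$ is the condition number of the true factors. Third, a bound on the gradient keeps the next iterate in the region where the hypotheses apply. How much of this does the theorem need?

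In this paper, we show that all three can be dispensed with. Let $Y$ be the new iterate, and let $P$ and $Q$ be true factors nearest to the old and the new iterate, respectively. The analysis of one step bounds $\|Y-P\|^2$, up to an error proportional to $\|P-Q\|^2$. The original proof replaces $\|Y-P\|^2$ by the smaller quantity $\|Y-Q\|^2$, and must then estimate the error separately. We keep the difference $\|Y-P\|^2-\|Y-Q\|^2$. An identity for orthogonal matrices shows that it is at least a multiple of $\|P-Q\|^2$, so it absorbs the error however large $\|P-Q\|$ may be. The intermediate value theorem, applied to the step size, then replaces the gradient bound. The resulting proof has one elementary lemma and invokes each hypothesis once.

Let us relate this argument to earlier work. From~\cite{CW} we take the framework, as well as the idea of applying the descent condition at the \emph{new} iterate against the \emph{old} nearest factor. Short convergence proofs are well known under the regularity condition of~\cite{CLS,Tu}; see the survey~\cite{CLC}. That condition forces the gradient to vanish at the target, so those proofs do not give the present theorem (see Section~\ref{SecExample}). Park et al.~\cite{Park} treat strongly convex losses and constraints whose projection is a rescaling, while Cui and Xu~\cite{CX} treat unconstrained updates under a local restricted isometry condition. The movement of the nearest factor can also be controlled by perturbation bounds for the polar decomposition~\cite{Li}, as in~\cite[Appendix D.2.1]{Ma}. This would shorten the second step above, but only by citing another perturbation theorem. We are not aware of an earlier proof of the full result that avoids such a step.

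The geometry behind our lemma is classical. Its conclusion is Federer's inequality for sets of positive reach~\cite[Theorem 4.8]{Fed}, and its proof starts from the first-order condition of the orthogonal Procrustes problem~\cite{Sch}. Massart and Absil~\cite{MA} identified the same length scale as the injectivity radius of the quotient by rotations. Barber and Ha~\cite{BH} use inequalities of this type to analyze projection onto a nonconvex \emph{constraint} set. Our contribution is to apply one to the \emph{solution} set, where it cancels the error term described above. None of these results is assumed below.

\paragraph{Notation:} We write $\ip{A}{B}=\operatorname{trace}(A^\top B)$, and $\|A\|$ always denotes the Frobenius norm. The Euclidean projection onto a closed convex set $\F$ is denoted by $\Pi_\F$. It is nonexpansive, and satisfies $\ip{Z-\Pi_\F(Z)}{A-\Pi_\F(Z)}\le 0$ for all $A\in\F$.

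\section{Background}

We first describe the algorithm and the measure of error, and then give an example that shows where the difficulty lies.

\subsection{The factorized problem}

Let $M^*\in\R^{d\times d}$ be positive semidefinite with rank $r$. Write its nonzero eigenvalues as $\sigma_1^2\ge\dots\ge\sigma_r^2$ with $\sigma_j>0$, and put $\kappa=\sigma_1/\sigma_r$. Given a differentiable loss $\Loss:\R^{d\times r}\to\R$ with gradient $G=\nabla\Loss$, and a closed convex set $\F\subseteq\R^{d\times r}$, we study the updates
\begin{equation}\label{EqnUpdate}
F^{t+1}=\Pi_\F\big(F^t-\eta^t\,G(F^t)\big),\qquad t=0,1,2,\dots.
\end{equation}
There are two natural classes of true factors:
\[
\Eall=\{A\in\R^{d\times r}\mid AA^\top=M^*\}
\qquad\text{and}\qquad
\Eorth=\{A\in\Eall\mid A^\top A\text{ is diagonal}\}.
\]
They coincide when $\kappa=1$. The theorems of~\cite{CW} are stated for $\Eorth$, whereas the proof of Lemma~1 there multiplies a factor by an orthogonal matrix, which in general preserves only $\Eall$. We cover both readings: throughout, $\E$ denotes either one of these two compact sets. Every member of $\E$ has singular values $\sigma_1,\dots,\sigma_r$. We set
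\[
\dist(F)=\min_{A\in\E}\|F-A\|
\qquad\text{and}\qquad
\B(\rho)=\{F\mid \dist(F)\le\rho\},
\]
and call any minimizer $A$ a \emph{nearest factor} of $F$.

\subsection{An illustrative example}\label{SecExample}

The usual short analysis expands the square in~\eqref{EqnUpdate} and applies a regularity condition
\[
\ip{G(F)}{F-P}\ge c_1\|F-P\|^2+c_2\|G(F)\|^2,\qquad c_1,c_2>0,
\]
where $P$ is a nearest factor of $F$. Taking $F=P$ shows that this requires $G(P)=0$. Now consider rank-one PCA, in which $\Loss(F)=-F^\top(I+\lambda vv^\top)F$ for a unit vector $v$ and some $\lambda>0$, and $\F$ is the unit ball. The loss is concave, and $G(v)=-2(1+\lambda)v\neq0$. The target $v$ is a fixed point only because of the projection. A proof that covers such problems must therefore use more about $\Pi_\F$ than nonexpansiveness.

\section{Main results}

We recall the conditions of~\cite{CW} in Section~\ref{SecConditions}. For completeness, Section~\ref{SecSublinear} includes the sublinear guarantee of that paper. The geometric guarantee, which is our main subject, follows in Section~\ref{SecLinear}.

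\subsection{Conditions on the loss and the constraint set}\label{SecConditions}

Fix a radius $\rho>0$, parameters $\alpha,\beta,L>0$ and a statistical tolerance $\eps\ge0$. The set $\F$ is called \emph{$M^*$-faithful} if it contains every nearest factor of every point of $\F\cap\B(\rho)$.

\begin{dfn}[Local descent]
Each $F\in\F\cap\B(\rho)$ has a nearest factor $Q$ for which
\begin{equation}\label{EqnDescent}
\ip{G(F)}{F-A}\ge\alpha\|F-Q\|^2-\frac{\beta^2}{\alpha}\|Q-A\|^2-\alpha\eps^2
\qquad\text{for all }A\in\E.
\end{equation}
\end{dfn}

\begin{dfn}[Local Lipschitz]
Each $F\in\F\cap\B(\rho)$ satisfies $\|G(F)\|\le L\sigma_1$.
\end{dfn}

\begin{dfn}[Local smoothness]
For all $F,F'\in\F\cap\B(\rho)$ and $A\in\E$,
\begin{equation}\label{EqnSmooth}
\big|\ip{G(F)-G(F')}{F-A}\big|\le\big(\beta\|F-F'\|+\alpha\eps\big)\|F-A\|.
\end{equation}
\end{dfn}

\subsection{Sublinear convergence with a bounded gradient}\label{SecSublinear}

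Let $\tau\in(0,\frac12)$, $\rho=(1-\tau)\sigma_r$, $\alpha\le L$ and $\eps\le\rho/2$. Suppose that $\F$ is $M^*$-faithful, and that the local descent and Lipschitz conditions hold. Put $\gamma=20\kappa^2L^2/\alpha^2$.

\begin{thm}\label{ThmSublinear}
In this setting, if $F^0\in\F\cap\B(\rho)$, then the iterates with step size $\eta^t=\frac{1}{\alpha(t+\gamma)}$ satisfy
\[
\dist^2(F^t)\le\frac{20L^2\sigma_1^2}{\alpha^2(t+\gamma)}+\eps^2\qquad\text{for all }t\ge0.
\]
\end{thm}

\noindent The proof is in Section~\ref{SecProofSublinear}. This contains Theorem~1 of~\cite{CW}, whose bound has $t$ in place of $t+\gamma$ and $4\eps^2$ in place of $\eps^2$.

\subsection{Linear convergence under smoothness}\label{SecLinear}

Now let $0<\alpha\le\beta$ and $0<\rho<\sigma_r$, and put $\theta=1-\rho/\sigma_r$. Suppose that $\F$ is $M^*$-faithful, and that the local descent and smoothness conditions hold. No Lipschitz condition is imposed.

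\begin{thm}\label{ThmLinear}
In this setting, if $F^0\in\F$ and $\max\{\dist(F^0),2\eps\}<\rho$, then the iterates with any constant step size $0<\eta\le\frac{\theta\alpha}{4\beta^2}$ satisfy
\begin{equation}\label{EqnLinear}
\dist^2(F^t)\le(1-\alpha\eta)^t\dist^2(F^0)+4\eps^2\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

\noindent The proof is in Section~\ref{SecProofLinear}. The main theorem of Chen and Wainwright is a special case.

\begin{cor}[{\cite[Theorem 2]{CW}}]\label{CorCW}
Let $0<\alpha\le\beta=L$, $\tau\in(0,1)$ and $\eps\le\frac{1-\tau}{4}\sigma_r$. Suppose that faithfulness and the three local conditions hold with $\rho=(1-\tau^2)\sigma_r$, and put $c_\tau=\tau^2/4$. If $F^0\in\F\cap\B((1-\tau)\sigma_r)$, then the iterates with step size $\eta=c_\tau\frac{\alpha}{\kappa^6\beta^2}$ satisfy
\[
\dist^2(F^t)\le\Big(1-c_\tau\frac{\alpha^2}{\kappa^6\beta^2}\Big)^t\dist^2(F^0)+16\eps^2\qquad\text{for all }t\ge0.
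\]
\end{cor}

\noindent Indeed, here $\theta=\tau^2$ and $\max\{\dist(F^0),2\eps\}\le(1-\tau)\sigma_r<\rho$. The step size is admissible in Theorem~\ref{ThmLinear} because $\kappa\ge1$. Since the Lipschitz condition is not used, we also recover the version in~\cite[Section 5.2]{CW}, where that condition is relaxed.

Theorem~\ref{ThmLinear} further permits the larger step size $c_\tau\alpha/\beta^2$, for which the contraction factor is $1-c_\tau\alpha^2/\beta^2$. The condition number thus affects the rate only through the values of $\alpha$ and $\beta$ in a given model.

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{ThmSublinear}}\label{SecProofSublinear}

We use the standard induction for step sizes of order $1/t$ (see, e.g.,~\cite{NJLS}). Write $C=L^2\sigma_1^2/\alpha^2=\gamma\sigma_r^2/20$ and $m=t+\gamma\ge20$. Suppose that $F^t\in\F\cap\B(\rho)$, and let $Q$ be its nearest factor from~\eqref{EqnDescent}. Faithfulness gives $Q\in\F$. By nonexpansiveness, inequality~\eqref{EqnDescent} with $A=Q$, and the Lipschitz condition,
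\[
\dist^2(F^{t+1})\le\|F^t-\eta^tG(F^t)-Q\|^2
\le\Big(1-\frac2m\Big)\dist^2(F^t)+\frac2m\Big(\eps^2+\frac{C}{2m}\Big).
\]
Since $\eps^2+\frac{C}{2m}\le\frac{\rho^2}{4}+\frac{\sigma_r^2}{40}\le\rho^2$, all iterates remain in $\B(\rho)$. Now put $u_t=\dist^2(F^t)-\eps^2$. We have $u_0\le\sigma_r^2=20C/\gamma$, and if $u_t\le20C/m$, then
\[
u_{t+1}\le\Big(1-\frac2m\Big)\frac{20C}{m}+\frac{C}{m^2}\le\frac{20C(m-1)}{m^2}\le\frac{20C}{m+1}.
\]
The theorem follows by induction. \qed

\subsection{Proof of Theorem~\ref{ThmLinear}}\label{SecProofLinear}

The matrix structure enters only through the following lemma, which quantifies the gain from switching to a nearest factor.

\begin{lem}\label{LemGap}
If $Q$ is a nearest factor of $Y\in\R^{d\times r}$, then for every $P\in\E$,
\[
\|Y-P\|^2-\|Y-Q\|^2\ge\Big(1-\frac{\dist(Y)}{\sigma_r}\Big)\|P-Q\|^2.
\]
\end{lem}

\noindent We prove it in Section~\ref{SecProofGap}.

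\paragraph{Contraction in one step:}
Fix $X\in\F\cap\B(\rho)$, and let $Y_s=\Pi_\F(X-sG(X))$ for $s\in[0,\eta]$. We claim that
\begin{equation}\label{EqnStep}
\Big(1+\frac32\alpha s\Big)\big(\dist^2(Y_s)-4\eps^2\big)\le\dist^2(X)-4\eps^2
\qquad\text{whenever }\dist(Y_s)\le\rho.
\end{equation}
Write $Y=Y_s$. Let $P$ be a nearest factor of $X$, and let $Q$ be the nearest factor of $Y$ supplied by the descent condition. Abbreviate
\[
a=\|Y-P\|,\qquad b=\|Y-Q\|=\dist(Y),\qquad \ell=\|Y-X\|,\qquad h=\alpha s.
\]
Note that $b\le a$. The bound on the step size gives $s\beta^2\le\theta\alpha/4$, and hence $s^2\beta^2\le h/4$ and $h\le1/4$.

By faithfulness $P\in\F$, so the optimality condition for the projection gives
\[
2s\ip{G(X)}{Y-P}\le2\ip{X-Y}{Y-P}=\dist^2(X)-a^2-\ell^2.
\]
On the other hand, conditions~\eqref{EqnDescent} and~\eqref{EqnSmooth}, with $F=Y$, $F'=X$ and $A=P$, give
\[
\ip{G(X)}{Y-P}\ge\alpha b^2-\frac{\beta^2}{\alpha}\|P-Q\|^2-\alpha\eps^2-(\beta\ell+\alpha\eps)a.
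\]
Combining the two inequalities, we obtain
\[
a^2+\ell^2+2hb^2\le\dist^2(X)+2h\eps^2+\frac{2s\beta^2}{\alpha}\|P-Q\|^2+2s\beta\ell a+2h\eps a.
\]
Lemma~\ref{LemGap} gives $\theta\|P-Q\|^2\le a^2-b^2$. Together with the AM--GM inequality, this bounds the last three terms:
\[
\frac{2s\beta^2}{\alpha}\|P-Q\|^2\le\frac{a^2-b^2}{2},\qquad
2s\beta\ell a\le\ell^2+\frac h4a^2,\qquad
2h\eps a\le4h\eps^2+\frac h4a^2.
\]
Substituting and rearranging yields
\[
\Big(1+\frac32h\Big)b^2+\frac{1-h}{2}\,(a^2-b^2)\le\dist^2(X)+6h\eps^2.
\]
The second term on the left is nonnegative. Dropping it and subtracting $(4+6h)\eps^2$ from both sides proves~\eqref{EqnStep}.

\paragraph{Staying in the ball:}
Let $\rho_0=\max\{\dist(F^0),2\eps\}<\rho$, and let $X\in\F\cap\B(\rho_0)$. The function $s\mapsto\dist(Y_s)$ is continuous and equals $\dist(X)\le\rho_0$ at $s=0$. It takes no value in $(\rho_0,\rho]$ for $s\in[0,\eta]$: such a value would exceed $2\eps$, so that~\eqref{EqnStep} would give $\dist(Y_s)\le\dist(X)\le\rho_0$. By the intermediate value theorem, $\dist(Y_\eta)\le\rho_0$. Hence every iterate lies in $\F\cap\B(\rho_0)$.

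\paragraph{Completing the proof:}
We may therefore apply~\eqref{EqnStep} with $s=\eta$ at every iteration, which gives
\[
\dist^2(F^t)-4\eps^2\le\Big(1+\frac32\alpha\eta\Big)^{-t}\dist^2(F^0).
\]
Since $\alpha\eta\le\frac14$, we have $(1+\frac32\alpha\eta)(1-\alpha\eta)\ge1$, and the bound~\eqref{EqnLinear} follows. \qed

\subsubsection{Proof of Lemma~\ref{LemGap}}\label{SecProofGap}

Put $\Delta=Y-Q$. Since $\|Y-P\|^2-\|Y-Q\|^2=\|Q-P\|^2+2\ip{\Delta}{Q-P}$, it suffices to show that
\begin{equation}\label{EqnReach}
2\,\big|\ip{\Delta}{Q-P}\big|\le\frac{\|\Delta\|}{\sigma_r}\,\|Q-P\|^2.
\end{equation}

First let $\E=\Eall$. As $PP^\top=QQ^\top$, we have $P=QR$ for an orthogonal matrix $R$. Set $W=I-R$ and $K=R^\top-R$. Then
\[
Q-P=QW\qquad\text{and}\qquad 2W=WW^\top+K.
\]
Because $K$ is skew-symmetric, the curve $u\mapsto Qe^{uK}$ lies in $\E$. Its squared distance to $Y$ is smallest at $u=0$, and differentiating there gives $\ip{\Delta}{QK}=0$. Consequently,
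\[
2\,\big|\ip{\Delta}{Q-P}\big|=\big|\ip{\Delta}{QWW^\top}\big|=\big|\ip{\Delta W}{QW}\big|\le\|\Delta\|\,\|W\|\,\|QW\|.
\]
Since $\|W\|\le\|QW\|/\sigma_r$, this proves~\eqref{EqnReach}.

Now let $\E=\Eorth$. If the diagonal matrices $P^\top P$ and $Q^\top Q$ are equal, then $R$ commutes with $Q^\top Q$, and so do $R^\top$ and $e^{uK}$. The curve thus lies in $\Eorth$, and the same argument applies. Otherwise they differ in at least two positions, since both list $\sigma_1^2,\dots,\sigma_r^2$ in some order. In each such position, the corresponding columns of $P$ and $Q$ are eigenvectors of $M^*$ for distinct eigenvalues. These columns are therefore orthogonal, and each has length at least $\sigma_r$. Hence $\|Q-P\|\ge2\sigma_r$, and~\eqref{EqnReach} follows from the Cauchy--Schwarz inequality. \qed

\section{Discussion}

We have derived the geometric convergence theorem of~\cite{CW} from the optimality condition for a convex projection and one inequality for the set of true factors. That inequality is sharp: equality holds in Lemma~\ref{LemGap} when $r=1$, $P=-Q$ and $Y$ lies on the segment from $Q$ to the origin. The proof never uses the fact that $G$ is a gradient, and it applies unchanged to any closed target set in a Euclidean space that satisfies the conclusion of the lemma.

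Applying the theorem to a statistical model still requires verifying its hypotheses, which we have not revisited here. The Lipschitz condition, however, no longer needs to be checked. As an example of the gain in the rate, the parameters reported for matrix regression in~\cite[Section 4.2]{CW} have $\beta/\alpha$ of order $\kappa^2$ for a fixed restricted isometry constant. With these parameters, Theorem~\ref{ThmLinear} gives a contraction factor of the form $1-c/\kappa^4$, in place of the factor $1-c/\kappa^{10}$ in~\cite[Corollary 2]{CW}.

\end{document}
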